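# Selecting Penalties of High-Dimensional M-Estimators using Gaussian Denoisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that high-dimensional M-estimation with a convex loss reduces to estimating a normal mean, both statistically and computationally. Any proximal map, projection on a closed set, posterior mean or maximum-likelihood empirical Bayes rule yields a penalized M-estimator computable with polynomially many calls to that rule. Up to a constant, the risk of this estimator is at most the squared bias of the rule plus its degrees of freedom divided by the sample size $n$. The loss need not be smooth or Lipschitz, the regressors have an unknown well-conditioned sub-Gaussian distribution, and tuning is data-driven. Conversely, the risk function of every estimator is matched by one of this form, up to constants and an additive $1/n$. In this sense minimax and Bayes risks agree with those of the normal means model, for every bounded parameter set and every prior on it.

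## 1 Introduction

A high-dimensional model is usually estimated by adding a penalty to a loss, and the user must settle both the form of the penalty and its size. Chetverikov and Sørensen (2021) treat the second question for the $\ell_1$ penalty. They calibrate its level by a bootstrap that follows cross-validation, and show that a large class of convex losses then inherits the LASSO rates under approximate sparsity. We treat both questions, for an arbitrary structure on the parameter.

The target is
$$
\theta_0\in\operatorname*{argmin}_{\theta\in\mathbb R^p}\mathrm E[m(X^\top\theta,Y)],
$$
where $m$ is known and convex in its first argument. We observe $n$ independent copies of $(X,Y)$, and $p$ is unrestricted. Our benchmark is the normal means model
$$
y=\theta+\tau G,\qquad G\sim N(0,I_p),
$$
in which an estimator $D(y)$ is called a *denoiser*. Good and fast denoisers are known for a great many structures. Often they are non-convex or Bayesian. Transplanting them to a general loss then gives a non-convex program, or a posterior, for which no efficient general algorithm is known.

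Our main result carries out the transplant in general. Let $D$ be a subgradient map of a convex function, and put
$$
\mathcal R_\tau(D,\theta):=\|\mathrm E D(\theta+\tau G)-\theta\|^2+\tau\,\mathrm E[G^\top D(\theta+\tau G)].\tag{1.1}
$$
The first term is the squared bias. The second is $\tau^2$ times the degrees of freedom (Efron, 2004). We construct an estimator $\widehat\theta$ that uses $D$ only through polynomially many evaluations and satisfies
$$
\mathrm E\big[\|\widehat\theta-\theta_0\|^2\wedge1\big]\le C\{\mathcal R_\tau(D,\theta_0)+1/n\},\qquad \tau\asymp n^{-1/2}.\tag{1.2}
$$
Three consequences follow.

- Whoever can project on a set, convex or not, can estimate over it at the rate given by its local Gaussian complexity. The condition number of the design may be any constant.
- Every bound on expected posterior loss in the normal means model becomes a risk bound for an efficiently computable estimator in logit, probit, quantile or censored panel regression, provided the posterior mean is tractable.
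- Nothing is lost by restricting attention to these estimators. They form a complete class up to constants.

The idea is as follows. Every such $D$ is the proximal map of a penalty no more concave than $-\|\cdot\|^2/2$, and we give this penalty a small weight. When $p>n$ the empirical criterion may remain non-convex. The *population* loss is curved, however, and this makes repeated linearization of the concave part a contraction. The stochastic error is a Fenchel–Young gap of the denoiser evaluated at the score. This gap is convex in the score, so Gaussian noise dominates it, and under Gaussian noise its mean is at most the second term of (1.1).

Existing general theory is of three kinds. The first covers convex losses and general designs, but only convex penalties or constraints (van de Geer, 2008; Negahban et al., 2012; Genzel, 2017; Alquier et al., 2019; Neykov, 2026) or special concave penalties (Zhang, 2010; Loh and Wainwright, 2015).

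The second links regression to general denoisers or sets, but relies on Gaussian designs that are isotropic or have known covariance (Donoho et al., 2013; Metzler et al., 2016; Advani and Ganguli, 2016; Plan et al., 2017; Oymak and Soltanolkotabi, 2017). Once the condition number is large, the guarantees for iterated projection require enlarging the model (Jain et al., 2014; Liu and Barber, 2020).

The third studies plug-and-play methods. It proves convergence to stationary points (Hurault et al., 2022), recovery under Lipschitz conditions on the denoiser (Wolf et al., 2026), or recovery for a particular prior (Lee et al., 2026). We know of no earlier result that gives (1.2) for arbitrary sets or priors under an unknown design, even for square loss.

Several ingredients are borrowed. The description of denoisers as proximal maps is due to Gribonval (2011) and Gribonval and Nikolova (2020). For a projection, our penalty is the variance term of $Q$-aggregation (Dai et al., 2012), and a related use of rank-constrained projections appears in Allen-Zhu et al. (2017). The outer loop is the difference-of-convex algorithm of Pham Dinh and Le Thi (1997). The Gaussian comparison is van Handel's (2025), and our converse adapts the testing argument of Le Cam (1973) and Birgé (1983).

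The results have limits. They hold up to constants, for a bounded signal and a well-conditioned design. The polynomial running time is far from optimized, and we do not treat inference.

Section 2 lists denoisers. Section 3 states the risk bound, Section 4 covers computation and tuning, and Section 5 gives the converse results. Proofs are in the appendices.

### Notation

We write $\|\cdot\|$ for the Euclidean norm, $\mathbb E_n$ for sample averages and $\Psi^*$ for the convex conjugate of $\Psi$. We put $\mathrm{Risk}(\widehat\theta):=\mathrm E[\|\widehat\theta-\theta_0\|^2\wedge1]$. The letter $C$ denotes finite constants that depend only on the number $K$ of Section 3. Throughout, $n\ge3$ and $p\ge2$.

## 2 Examples

Call a Borel map $D:\mathbb R^p\to\mathbb R^p$ a *monotone denoiser* if $D(y)\in\partial\Psi(y)$ for all $y$, for some convex $\Psi:\mathbb R^p\to\mathbb R$, its *potential*. These are the cyclically monotone maps. We set $\mathcal R_\tau(D,\theta)=\infty$ unless $D(\theta+\tau G)$ is square integrable. By Brown (1971), every admissible estimator of a normal mean agrees almost everywhere with a monotone denoiser.

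**Example 1 (Penalized Least Squares).** Let $\phi:\mathbb R^p\to[0,\infty]$ be proper and lower semicontinuous, and let $D(y)$ minimize $\frac12\|y-u\|^2+\phi(u)$. Then $D$ is monotone, with
$$
\Psi(y)=\max_u\{y^\top u-\tfrac12\|u\|^2-\phi(u)\}.
$$
Convexity of $\phi$ is not needed. Hard thresholding, penalized model selection and projection on any closed set are included. ∎

**Example 2 (Posterior Means).** For a prior $\pi$ on $\mathbb R^p$, the posterior mean is the gradient of the convex function
$$
\Psi(y)=\tau^2\ln\int\exp\{(y^\top u-\|u\|^2/2)/\tau^2\}\,\pi(du).
$$
The Hessian of $\Psi$ is the posterior covariance divided by $\tau^2$. By Stein's identity, the second term of (1.1) is therefore the expected total posterior variance. Writing $\Pi$ for the posterior,
$$
\mathcal R_\tau(D,\theta)\le \mathrm E\int\|u-\theta\|^2\,\Pi(du\mid\theta+\tau G).\tag{2.1}
$$
The $\pi$-average of the right side is twice the Bayes risk. ∎

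**Example 3 (Empirical Bayes).** For a distribution $\pi$ on $\mathbb R$, let $\Psi_\pi$ be the potential of Example 2 for the product prior $\pi^{\otimes p}$. Let $\widehat\pi(y)$ maximize $\Psi_\pi(y)$ over all $\pi$. This is the nonparametric maximum likelihood estimator of the prior. The rule $D(y)=\nabla\Psi_{\widehat\pi(y)}(y)$, studied by Jiang and Zhang (2009), is monotone with potential $\sup_\pi\Psi_\pi$. ∎

## 3 Non-Asymptotic Bounds on Estimation Error

A single constant $K\ge1$ governs all of our assumptions.

**Assumption 3.1 (Convexity).** For every outcome value, $m$ is finite, convex and bounded below in its first argument. Also $\|\theta_0\|\le K$.

**Assumption 3.2 (Residual).** There is a subgradient $U\in\partial_1m(X^\top\theta_0,Y)$ with $\mathrm E[UX]=0$ and $\mathrm E[U^4]\le K^4$.

**Assumption 3.3 (Regressors).** $\mathrm E\exp\{(v^\top X)^2/K^2\}\le2$ for every unit vector $v$.

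Assumption 3.2 is the first-order condition together with a moment bound. It allows heteroskedasticity and misspecification. Define the random convex functions
$$
B(t):=m(X^\top\theta_0+t,Y)-m(X^\top\theta_0,Y)-Ut,\qquad B^K(t):=\inf_{t'}\{B(t')+K|t-t'|\}.
$$
Thus $B^K$ is $B$ with its slope capped at $K$, and $0\le B^K\le B$. The excess risk at $\theta_0+\delta$ equals $\mathrm EB(X^\top\delta)$.

**Assumption 3.4 (Margin).** Whenever $\|\delta\|\le1$,
$$
\|\delta\|^2/K\le \mathrm EB^K(X^\top\delta)\le\mathrm EB(X^\top\delta)\le K\|\delta\|^2.
$$

Appendix A shows that the cap is harmless for the binary response, ordered response, expectile and trimmed losses of Chetverikov and Sørensen (2021), and for quantile regression. For those losses Assumption 3.4 amounts to the usual quadratic growth of the excess risk.

**Algorithm 3.1 (Denoiser-Penalized M-Estimation).** Given a monotone denoiser with potential $\Psi$ and a weight $\nu>0$, set $\theta^{(0)}=0$ and $J=\lceil\ln n\rceil$. For $j=0,\dots,J-1$, let $\theta^{(j+1)}$ minimize, to within $1/n$, the convex function
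$$
\theta\mapsto\mathbb E_n[m(X_i^\top\theta,Y_i)]+\nu\{\Psi^*(\theta)-\theta^\top\theta^{(j)}\}.\tag{3.1}
$$
Return $\widehat\theta=\theta^{(J)}$.

The algorithm seeks a stationary point of the empirical loss penalized by $\nu\{\Psi^*(\theta)-\|\theta\|^2/2\}$. Section 4 shows that $\Psi^*$ never has to be evaluated.

**Theorem 3.1 (Transfer of Risk Bounds).** *There is a universal constant $C_0$ with the following property. Let Assumptions 3.1–3.4 hold, let $D$ be any monotone denoiser, and suppose that*
$$
\nu\le\frac1{8K^2}\qquad\text{and}\qquad\nu\tau\ge\frac{C_0K^2}{\sqrt n}.\tag{3.2}
$$
*Then*
$$
\mathrm{Risk}(\widehat\theta)\le3K^2\,\mathcal R_\tau(D,\theta_0)+6K^2/n.
$$
*Moreover, if $D_0$ is a monotone denoiser with potential $\Psi_0\le\Psi$, then $\mathcal R_\tau(D,\theta_0)$ may be replaced by*
$$
\mathcal R_\tau(D_0,\theta_0)+\mathrm E[(\Psi-\Psi_0)(\theta_0+\tau G)].
$$

The theorem holds at each $\theta_0$ separately. It imposes no relation between $n$ and $p$ and no continuity on $D$.

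**Remark 3.1 (Familiar Penalties).** If $D$ is soft thresholding at $\lambda/\nu$, then Algorithm 3.1 is the proximal point method for the $\ell_1$-penalized M-estimator with penalty level $\lambda$. The second condition in (3.2) then plays the part of score domination. Hard thresholding gives the penalty of Zhang (2010). For projection on a compact set $\Theta$, the penalty at $\theta$ is $\nu/2$ times the least total variance of a distribution on $\Theta$ with mean $\theta$. ∎

**Remark 3.2 (Coordinatewise Denoisers).** If $\Psi(y)=\sum_j\Psi_j(y_j)$, then the function $\Gamma$ in the proof is a sum over coordinates, and the Gaussian comparison can be made one coordinate at a time. Theorem 3.1 then needs Assumption 3.3 only for coordinate vectors $v$. Bounded regressors, such as dummies and their interactions, qualify. ∎

## 4 Computation and Tuning

### 4.1 Computing with Denoiser Calls

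To accommodate kinks and unbounded slopes, put
$$
H(x):=\max_{|w|\le n}\Big\{wx-\frac{w^2}{2n^3}\Big\},\qquad m_n(t,Y):=\inf_{t'}\{m(t',Y)+H(t-t')\}.
$$
The derivative $m_n'$ is bounded by $n$ and is $n^3$-Lipschitz. Evaluating it is a one-dimensional convex problem. Let $f(\theta):=\mathbb E_n[m_n(X_i^\top\theta,Y_i)]$.

We solve (3.1), with $m_n$ in place of $m$, by the generalized conditional gradient method (see Bach, 2015). Starting from $x_0=D(\theta^{(j)})$, iterate
$$
x_{t+1}=\frac{t}{t+2}\,x_t+\frac2{t+2}\,D\big(\theta^{(j)}-\nabla f(x_t)/\nu\big),\tag{4.1}
$$
and set $\theta^{(j+1)}=x_T$. If some $\|\theta^{(j)}\|$ exceeds $n$, stop and return zero.

**Theorem 4.1 (Computation).** *Suppose that $\|D(y)\|\le L(1+\|y\|)$ for all $y$. Let $\kappa^2$ be the largest eigenvalue of $\mathbb E_n[X_iX_i^\top]$, and take*
$$
T=\big\lceil16\,n^4\kappa^2L^2(1+n+n\kappa/\nu)^2\big\rceil.
$$
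*Then Theorem 3.1 holds for the resulting estimator, which makes at most $J(T+1)$ calls to $D$.*

In Examples 1–3 the potential is at most $\|y\|^2/2$, so $D$ has linear growth. The proof also permits approximate subgradients of $\Psi$. In Example 3 it is thus enough to maximize the likelihood approximately.

### 4.2 Selecting the Tuning Parameters

Condition (3.2) involves the unknown $K$. Suppose that we split our data into two samples of size $n$, and write $\mathbb E_n'$ for averages over the second. Given estimators $\widehat\theta_1,\dots,\widehat\theta_N$ computed from the first sample, let
$$
\widehat k\in\operatorname*{argmin}_{1\le k\le N}\big\{\mathbb E_n'[m(X_i^\top\widehat\theta_k,Y_i)]+k^4/n\big\}.
$$

**Theorem 4.2 (Data-Driven Tuning).** *Let Assumptions 3.1–3.4 hold and let $N\le2\sqrt n$. Then*
$$
\mathrm{Risk}(\widehat\theta_{\widehat k})\le C\min_k\{\mathrm{Risk}(\widehat\theta_k)+k^4/n\}.
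$$
*In particular, let $(D_\tau)_{\tau>0}$ be monotone denoisers. For $k\le N=\lceil\ln n\rceil$, let $\widehat\theta_k$ use the weight $\nu_k=2^{-k}$ and the denoiser $D_{\tau_k}$ with $\tau_k=4^k/\sqrt n$. Then, for a constant $C_1$ depending only on $K$,*
$$
\mathrm{Risk}(\widehat\theta_{\widehat k})\le C\{\mathcal R_\tau(D_\tau,\theta_0)+1/n\},\qquad\tau=C_1/\sqrt n.\tag{4.2}
$$

This estimator uses no knowledge of $K$ or of the distribution of $(X,Y)$.

### 4.3 Convergence Rates in the Examples

Define the compound oracle risk of Robbins (1951),
$$
R^{\mathrm{sep}}_\tau(\theta):=\inf_{d:\mathbb R\to\mathbb R}\sum_{j=1}^p\mathrm E\big[(d(\theta_j+\tau G_j)-\theta_j)^2\big].
$$
Let $N_\tau(\theta)$ count the intervals $[k\tau,(k+1)\tau)$, $k\in\mathbb Z$, that contain a coordinate of $\theta$.

**Corollary 4.1 (Convergence Rates).** *Under Assumptions 3.1–3.4, the estimator in (4.2) has risk at most $C(r+1/n)$, where $r$ is as follows.*

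1. *For projection on a closed set $\Theta\ni\theta_0$,*
$$r=\mathrm E\sup_{v\in\Theta-\theta_0}\{2\tau G^\top v-\|v\|^2/2\}.$$
2. *For hard thresholding at $\lambda=4\tau\sqrt{\ln p}$,*
$$r=\sum_j\theta_{0,j}^2\mathbf 1\{|\theta_{0,j}|\le2\lambda\}+\frac{\#\{j:|\theta_{0,j}|>2\lambda\}}{n}.$$
3. *For the posterior mean under any prior, $r$ is the expected posterior loss (2.1) at $\theta_0$.*
4. *For the empirical Bayes rule of Example 3,*
$$r=R^{\mathrm{sep}}_\tau(\theta_0)+\frac{N_\tau(\theta_0)\ln^3p}{n}.$$

Part 1 gives $s\ln(ep/s)/n$ for vectors with $s\ge1$ jumps, where projection is a dynamic program. It gives $k(p_1+p_2)/n$ for $p_1\times p_2$ matrices of rank $k$. Projecting the estimate on $\Theta$ at most doubles its error.

In Part 4 the data select the whole penalty function. The estimator competes with the normal means risk of ridge, soft thresholding, hard thresholding and every other coordinatewise rule, each at its best tuning. The remainder is at most $Cn^{-2/3}\ln^3p$, because $\|\theta_0\|\le K$ forces $N_\tau(\theta_0)\le Cn^{1/3}$. It is of order $\ln^3p/n$ if the coefficients take boundedly many values, whether or not they are sparse.

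**Remark 4.1 (Approximate Sparsity).** Let $\eta=\sqrt{\ln p/n}$ and $\sum_j|\theta_{0,j}|^q\le s_q$, with $q\in[0,1]$ and $s_q\ge1$. If $s_q\eta^{2-q}\to0$, Part 2 gives the squared $\ell_2$ rate $s_q\eta^{2-q}$.

Hard thresholding the estimate at $\eta$ leaves an error in coordinate $j$ of at most $3(|\theta_{0,j}|\wedge\eta)+6(\widehat\theta_j-\theta_{0,j})^2/\eta$. This gives the $\ell_1$ rate $s_q\eta^{1-q}$.

Chetverikov and Sørensen (2021) obtain these rates, with $\ln(pn)$ for $\ln p$, under a condition that implies $s_0^2\ln p=o(n)$ when $q=0$. Unlike us, they allow regressors with only polynomial moments. If all non-zero coefficients exceed $2\lambda$ in absolute value, Part 2 gives the oracle rate $s_0/n$. ∎

## 5 Optimality

Fix a non-empty Borel set $\Theta\subseteq\{\theta:\|\theta\|\le K\}$. Call a family of distributions $\{P_\theta:\theta\in\Theta\}$ *regular* if
$$
\mathrm{KL}(P_\theta\|P_{\theta'})\le K\|\theta-\theta'\|^2\quad\text{for all }\theta,\theta'\in\Theta.
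$$
For large enough $K$, examples are the logit, probit and Gaussian linear models with a fixed regressor distribution, and the family $N(\theta,I_p)$.

**Theorem 5.1 (Complete Class).** *Let $\widetilde\theta$ be any estimator based on $n$ observations from a regular family, and let $r(\theta):=\mathrm E_\theta[\|\widetilde\theta-\theta\|^2\wedge1]$. There is a monotone denoiser with the following property. Algorithm 3.1, run with $\nu=1/(8K^2)$ on at least $Cn$ observations, satisfies*
$$
\mathrm{Risk}(\widehat\theta)\le C\{r(\theta_0)+1/n\}
$$
*for every loss and every distribution that satisfy Assumptions 3.1–3.4 with $\theta_0\in\Theta$.*

The competitor may know the design and the error distribution, and may use unlimited computation. The denoiser in this theorem need not be tractable. In the second part of the next corollary it is explicit.

Let $\mathfrak M_n$ be the minimax value of $\mathrm{Risk}$ over all distributions satisfying Assumptions 3.1–3.4 with $\theta_0\in\Theta$, for a given loss. Let $\mathfrak G_n$ be the corresponding minimax value in the model $N(\theta,I_p/n)$, $\theta\in\Theta$.

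**Corollary 5.1 (Minimax and Bayes Risks).** *Suppose that this class of distributions contains a regular family with $\theta_0(P_\theta)=\theta$. There is an integer $C$ such that the following hold.*

1. *$\mathfrak M_{Cn}\le C(\mathfrak G_n+1/n)$ and $\mathfrak G_{Cn}\le C(\mathfrak M_n+1/n)$.*
2. *Let $\pi$ be any prior on $\mathbb R^p$. Let $\widehat\theta$ use $Cn$ observations, $\nu=1/(8K^2)$, and the posterior mean under $\pi$ at $\tau=(Kn)^{-1/2}/100$. Then every estimator $\widetilde\theta$ based on $n$ observations satisfies*
$$
\int_\Theta\mathrm{Risk}_{P_\theta}(\widehat\theta)\,d\pi\le C\Big\{\int_\Theta\mathrm{Risk}_{P_\theta}(\widetilde\theta)\,d\pi+\frac1n+\int_{\Theta^c}(1+\|\theta\|^2)\,d\pi\Big\}.
$$

Thus a prior that concentrates on $\Theta$ and has a tractable posterior mean admits no gap between computation and statistics, beyond constants and the term $1/n$. Product priors and finite-state Markov priors are examples of tractable priors.

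One may ask whether any accurate denoiser would do. With an unknown design the answer is no.

**Theorem 5.2 (Accuracy Alone Does Not Suffice).** *Fix $c_1>0$, and let $p=n^4$ and $\tau=c_1/\sqrt n$. There are $c>0$ and a random triple $(\theta_0,\Sigma,D)$, with $\|\theta_0\|\le2$ and $I_p/2\preceq\Sigma\preceq3I_p/2$, such that the following hold.*

1. *For large $n$, both $\mathrm E\|D(\theta_0+\tau G)-\theta_0\|^2$ and $\mathcal R_\tau(D,\theta_0)$ are at most $e^{-cn}$ for every realization of the triple.*
2. *Let $Y=X^\top\theta_0+\varepsilon$, with independent $X\sim N(0,\Sigma)$ and $\varepsilon\sim N(0,1)$. Every algorithm that sees $n$ observations and evaluates $D$ at most $e^{cn}$ times has $\mathrm P(\|\widehat\theta-\theta_0\|\le1/4)\to0$.*

## Appendix A. Verification of High-Level Assumptions

**Lemma A.1 (Capping the Slope).** *Let Assumptions 3.1–3.3 hold, and let $\|\delta\|^2/K\le\mathrm EB(X^\top\delta)\le K\|\delta\|^2$ for $\|\delta\|\le1$. Suppose that any two subgradients of $m(\cdot,Y)$, at points $t$ and $t'$, differ by at most $K(1+|t-t'|)$. Then Assumptions 3.1–3.4 hold with $K'=6K^4$ in place of $K$.*

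*Proof.* Put $t_*=3K^3$. On $[-t_*,t_*]$ the slope of $B$ is at most $2Kt_*=K'$ in absolute value, so $B^{K'}=B$ there. Outside this interval, $B(t)\le2Kt^2\le2Kt^4/t_*^2$. Assumption 3.3 gives $\mathrm E(X^\top\delta)^4\le2K^4\|\delta\|^4$. Hence, for $\|\delta\|\le1$,
$$
\mathrm E(B-B^{K'})(X^\top\delta)\le4K^5\|\delta\|^2/t_*^2\le\|\delta\|^2/(2K).\qquad∎
$$

The subgradient condition holds when the loss is Lipschitz, as for quantile regression and trimmed LAD. It also holds when the derivative is Lipschitz, as for binary and ordered logit and probit, expectiles and trimmed LS.

Appendix A of Chetverikov and Sørensen (2021) gives primitive conditions for the lower margin bound in their examples. By convexity, a lower bound on a smaller ball extends to the unit ball with a smaller constant. The upper bound holds whenever $t\mapsto\mathrm E[m(t,Y)\mid X]$ has a uniformly Lipschitz derivative.

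## Appendix B. Proofs for Statements in Main Text

### B.1 Proofs for Section 3

*Proof of Theorem 3.1.* We prove the second claim. The first is the case $D_0=D$. Put $y=\theta_0+\tau G$ and
$$
\bar\theta:=\mathrm ED_0(y),\qquad b:=\bar\theta-\theta_0,\qquad\gamma:=\tau\mathrm E[G^\top D_0(y)]+\mathrm E(\Psi-\Psi_0)(y).
$$
Step 1 shows that $\gamma\ge0$. We may therefore assume that $\gamma<\infty$, $\|b\|\le1$ and $n\ge6K^2$, since the claim is otherwise trivial.

**Step 1: The Fenchel–Young gap.** By $\Psi^*\le\Psi_0^*$, Jensen's inequality and Fenchel's equality,
$$
\Psi^*(\bar\theta)\le\mathrm E\Psi_0^*(D_0(y))=\mathrm E[y^\top D_0(y)-\Psi_0(y)]<\infty.\tag{B.1}
$$
Define
$$
\Lambda(\delta):=\Psi^*(\theta_0+\delta)-\Psi^*(\bar\theta)-\theta_0^\top(\delta-b),
$$
$$
\Gamma(z):=\sup_\delta\{z^\top(\delta-b)-\Lambda(\delta)\}=\Psi(\theta_0+z)+\Psi^*(\bar\theta)-(\theta_0+z)^\top\bar\theta.
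$$
The function $\Gamma$ is finite and convex, and it is non-negative because $\Lambda(b)=0$. Since $\mathrm E[y^\top D_0(y)]=\theta_0^\top\bar\theta+\tau\mathrm E[G^\top D_0(y)]$, (B.1) gives
$$
\mathrm E\,\Gamma(\tau G)\le\gamma.\tag{B.2}
$$

**Step 2: A basic inequality.** Write $S:=\mathbb E_n[U_iX_i]$, $\delta_j:=\theta^{(j)}-\theta_0$ and $F(\delta):=\mathrm EB^K(X^\top\delta)$. For every $\delta$,
$$
\mathbb E_n[m(X_i^\top(\theta_0+\delta),Y_i)-m(X_i^\top\theta_0,Y_i)]=S^\top\delta+\mathbb E_nB_i(X_i^\top\delta).
$$
Compare the values of (3.1) at $\theta^{(j+1)}$ and at $\bar\theta$, and use $B\ge B^K$. With $\delta=\delta_{j+1}$ we obtain
$$
\mathbb E_nB_i^K(X_i^\top\delta)\le-S^\top(\delta-b)-\nu\Lambda(\delta)+\mathbb E_nB_i(X_i^\top b)+\nu\delta_j^\top(\delta-b)+\frac2n.\tag{B.3}
$$
The slack $2/n$ leaves room for the proof of Theorem 4.1. Let $g_\delta:=B^K(X^\top\delta)-B^K(X^\top b)$ and
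$$
Z:=\sup_{\delta:\,\Lambda(\delta)<\infty}\Big\{(\mathrm E-\mathbb E_n)g_\delta-\frac\nu2\Lambda(\delta)\Big\}.
$$
We have the identity
$$
F(\delta)=\mathbb E_nB_i^K(X_i^\top\delta)+(\mathrm E-\mathbb E_n)g_\delta+F(b)-\mathbb E_nB_i^K(X_i^\top b).
$$
Insert (B.3) and split $\nu\Lambda$ into two halves. For all $j$ this gives
$$
F(\delta_{j+1})\le\Delta+\nu\delta_j^\top(\delta_{j+1}-b),\tag{B.4}
$$
where
$$
\Delta:=\frac\nu2\Gamma\Big(-\frac{2S}\nu\Big)+Z+F(b)+\mathbb E_n(B_i-B_i^K)(X_i^\top b)+\frac2n.
$$
Every term of $\Delta$ is non-negative, and $\Delta$ does not depend on $j$.

**Step 3: Gaussian comparison.** Let $\mathscr A:=\{\mathbb E_nU_i^2\le2K^2\}$. Chebyshev's inequality gives $\mathrm P(\mathscr A^c)\le1/n$. Let $\epsilon_0,\dots,\epsilon_n$ be independent random signs, independent of the data. Because $\Gamma\ge0$,
$$
\mathrm E[\Gamma(-2S/\nu)\mathbf 1_{\mathscr A}]\le2\,\mathrm E\,\Gamma(2\epsilon_0S\mathbf 1_{\mathscr A}/\nu).
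$$
Next, symmetrize $Z$ with a ghost sample, assigning half of the offset to each copy. Then apply Theorem C.2 conditionally on the data. Terms that do not depend on $\delta$ and are linear in the signs have mean zero, so
$$
\begin{aligned}
\mathrm EZ&\le\mathrm E\sup_\delta\Big\{2\mathbb E_n[\epsilon_ig_\delta]-\frac\nu2\Lambda(\delta)\Big\}\\
&\le\mathrm E\sup_\delta\Big\{2K\,\mathbb E_n[\epsilon_iX_i]^\top(\delta-b)-\frac\nu2\Lambda(\delta)\Big\}
=\frac\nu2\,\mathrm E\,\Gamma\big(4K\,\mathbb E_n[\epsilon_iX_i]/\nu\big).
\end{aligned}
$$
By Lemma C.1 and Assumption 3.3, the vectors $2\epsilon_0S\mathbf 1_{\mathscr A}/\nu$ and $4K\mathbb E_n[\epsilon_iX_i]/\nu$ are both $c'K^2/(\nu\sqrt n)$-sub-Gaussian, for a universal $c'$. Take $C_0=c'c_*$, with $c_*$ from Theorem C.1. By (3.2), both vectors are then $\tau/c_*$-sub-Gaussian.

Theorem C.1 and (B.2) bound the expectation of $\Gamma$ at either vector by $\gamma$. The third and fourth terms of $\Delta$ have total mean $\mathrm EB(X^\top b)\le K\|b\|^2$. Therefore
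$$
\mathrm E[\Delta\mathbf 1_{\mathscr A}]\le\tfrac32\nu\gamma+K\|b\|^2+2/n.\tag{B.5}
$$

**Step 4: Contraction.** The function $F$ is convex and $F(0)=0$. Assumption 3.4 thus gives
$$
F(\delta)\ge(\|\delta\|^2\wedge\|\delta\|)/K\quad\text{for all }\delta.\tag{B.6}
$$
Put $d_j=\|\delta_j\|$, so that $d_0\le K$, and suppose that $K\Delta\le1/2$. If $d_j\le K$, then (B.4), (B.6) and $\nu\le1/(8K^2)$ give
$$
d_{j+1}^2\wedge d_{j+1}\le\tfrac12+\tfrac18(d_{j+1}+1),
$$
which forces $d_{j+1}\le1$. By induction, $d_j\le1$ for all $j\ge1$. Using (B.4) again,
$$
d_{j+1}^2\le K\Delta+\tfrac18d_j(d_{j+1}+\|b\|)\le K\Delta+\tfrac1{16}\big(2d_j^2+d_{j+1}^2+\|b\|^2\big).
$$
Hence $d_{j+1}^2\le\frac2{15}d_j^2+\frac{16}{15}K\Delta+\frac1{15}\|b\|^2$. Iterating $J\ge\ln n$ times yields
$$
d_J^2\wedge1\le2K\Delta+\|b\|^2+K^2/n.
$$
This inequality is trivial if $K\Delta>1/2$. Take expectations on $\mathscr A$, use (B.5), and add $\mathrm P(\mathscr A^c)$. The result is
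$$
\mathrm{Risk}(\widehat\theta)\le\gamma+3K^2\|b\|^2+6K^2/n.\qquad∎
$$

### B.2 Proofs for Section 4

*Proof of Theorem 4.1.* Fix $j$ with $\|\theta^{(j)}\|\le n$, and let $g(\theta)=\nu\{\Psi^*(\theta)-\theta^\top\theta^{(j)}\}$. The gradient of $f$ is bounded by $n\kappa$ and is $\beta$-Lipschitz, with $\beta=n^3\kappa^2$.

The point $u_t=D(\theta^{(j)}-\nabla f(x_t)/\nu)$ minimizes $\nabla f(x_t)^\top u+g(u)$, because $D(y)$ maximizes $y^\top u-\Psi^*(u)$. All $u_t$ and $x_t$ have norm at most $R=L(1+n+n\kappa/\nu)$. Let $e_t=(f+g)(x_t)-\inf(f+g)$ and $a_t=2/(t+2)$. Smoothness of $f$ and convexity of $f$ and $g$ give
$$
e_{t+1}\le(1-a_t)e_t+2\beta R^2a_t^2.
$$
By induction $e_t\le8\beta R^2/(t+2)$ for $t\ge1$, so $e_T\le1/(2n)$. If the calls return only $\epsilon$-subgradients obeying the same norm bound, the same argument adds $\nu\epsilon$ to $e_T$.

It remains to check (B.3) on $\mathscr A$, where we may assume $n\ge6K^2$. On this event $|U_i|+K\le K(\sqrt{2n}+1)\le n$. The function
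$$
t\mapsto m(X_i^\top\theta_0,Y_i)+U_it+B_i^K(t)
$$
is therefore an $n$-Lipschitz minorant of $m(X_i^\top\theta_0+t,Y_i)$. Since $H(x)\ge n|x|-1/(2n)$, it exceeds $m_n(X_i^\top\theta_0+t,Y_i)$ by at most $1/(2n)$. Together with $m_n\le m$, this proves (B.3).

Finally, on $\mathscr A\cap\{K\Delta\le1/2\}$, Step 4 shows that $\|\theta^{(j)}\|\le K+1\le n$. The procedure therefore does not stop early on that event. ∎

*Proof of Theorem 4.2.* Condition on the first sample. Put $\delta_k=\widehat\theta_k-\theta_0$ and $d_k=\|\delta_k\|$, and let $\mathcal L_k$ be the validation loss of $\widehat\theta_k$ minus that of $\theta_0$. Let $\zeta_k=UX^\top\delta_k+B^K(X^\top\delta_k)$. Then
$$
\mathcal L_k\ge\mathbb E_n'\zeta_k=F(\delta_k)-d_kW_k/\sqrt n,
$$
where the equality defines $W_k$, with $W_k=0$ if $d_k=0$.

Since $|\zeta_k|\le(|U|+K)|X^\top\delta_k|$, Hölder's inequality gives $\mathrm E|\zeta_k|^3\le Cd_k^3$. The Marcinkiewicz–Zygmund inequality then gives $\mathrm E|W_k|^3\le C$. Hence $\max_k|W_k|\le\sqrt n/(2K)$ outside an event of probability at most $CNn^{-3/2}\le C/n$. On the remaining event, (B.6) gives for all $k$
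$$
\mathcal L_k\ge\frac{d_k^2\wedge1}{2K}-\frac{KW_k^2}{2n}.
$$
By the definition of $\widehat k$, for every $l$,
$$
\frac{d_{\widehat k}^2\wedge1}{2K}\le(\mathcal L_l)_++\frac{l^4}n+\frac1n\sum_k\Big(\frac{KW_k^2}2-k^4\Big)_+.
$$
The sum has mean at most $C$, because $(x-k^4)_+\le x^{3/2}/k^2$ for $x\ge0$. If $d_l\le1$, then
$$
\mathrm E(\mathcal L_l)_+\le\mathrm E|\mathbb E_n'[U_iX_i^\top\delta_l]|+Kd_l^2\le C(d_l^2+1/n).
$$
If $d_l>1$, then $d_{\widehat k}^2\wedge1\le d_l^2\wedge1$ trivially. Averaging over the first sample proves the first claim.

For the second, let $k_0$ be the least integer with $2^{k_0}\ge(8\vee C_0)K^2$, and put $C_1=4^{k_0}$. Then $(\nu_{k_0},\tau_{k_0})$ satisfies (3.2). If $k_0>N$, then $n\le C$ and the claim is trivial. ∎

*Proof of Corollary 4.1.* Part 3 follows from (2.1).

For Part 1, the vector $v=D(\theta_0+\tau G)-\theta_0$ satisfies $\|v\|^2/2\le\tau G^\top v$. Hence
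$$
\mathcal R_\tau(D,\theta_0)\le3\mathrm E[\tau G^\top v]\le3\mathrm E[2\tau G^\top v-\|v\|^2/2].
$$

For Part 2, rescale so that $\tau=1$. Consider one coordinate, with mean $\theta$, noise $\xi\sim N(0,1)$, observation $x=\theta+\xi$ and estimate $d$. There are three cases.

- If $|\theta|\le\lambda/2$, then $|d|\le2|\xi|\mathbf 1\{|\xi|>\lambda/2\}$. The contribution to (1.1) is at most $2\theta^2+C/p$.
- If $|\theta|>2\lambda$, then $|d-x|\le|\xi|$. The contribution is at most $3$.
- Otherwise, use $|d-x|\le\lambda$. The contribution is at most $\lambda^2+\lambda+1\le8\theta^2$.

Summing over coordinates proves Part 2.

For Part 4, again let $\tau=1$, and write $y=\theta_0+G$. Let $\pi_0$ be the empirical distribution of the coordinates of $\theta_0$. Apply the second claim of Theorem 3.1 with $\Psi_0=\Psi_{\pi_0}$. The oracle risk $R_1^{\mathrm{sep}}(\theta_0)$ is $p$ times the scalar Bayes risk under $\pi_0$. Thus (2.1) gives $\mathcal R_1(D_0,\theta_0)\le2R_1^{\mathrm{sep}}(\theta_0)$.

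Let $f_\pi$ be the density of $\pi*N(0,1)$. It remains to bound the mean of
$$
V:=(\Psi-\Psi_0)(y)=\sup_\pi\sum_j\ln\frac{f_\pi(y_j)}{f_{\pi_0}(y_j)}.
$$
We use a standard covering argument (compare Jiang and Zhang, 2009). The event $\mathscr B=\{\max_jG_j^2\le10\ln p\}$ fails with probability at most $2p^{-4}$. Since $0\le V\le\sum_j(\ln p+G_j^2/2)$, the Cauchy–Schwarz inequality gives $\mathrm E[V\mathbf 1_{\mathscr B^c}]\le C$.

On $\mathscr B$, we have $f_{\pi_0}(y_j)\ge p^{-6}/3$ for all $j$. All $y_j$ also lie in a fixed union of at most $CN_1(\theta_0)\sqrt{\ln p}$ unit intervals. Fourier inversion gives $|f_\pi^{(k)}|\le k!$. On each interval, $f_\pi$ is therefore within $2^{-k}$ of its Taylor polynomial of degree $k$ at the midpoint, whose coefficients lie in $[-1,1]$.

Rounding these coefficients shows that the class $\{f_\pi\}$ has a uniform $p^{-7}/3$-net $f_1,\dots,f_M$ on the union, drawn from the class, with $\ln M\le CN_1(\theta_0)\ln^3p$. Hence, on $\mathscr B$,
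$$
e^V\le\sum_{k=1}^M\prod_j\frac{h_k(y_j)}{f_{\pi_0}(y_j)},\qquad h_k:=f_k+f_{\pi_0}/p.
$$
The densities of the $y_j$ average to $f_{\pi_0}$. By independence and the inequality of arithmetic and geometric means, each product has mean at most $(\int h_k)^p=(1+1/p)^p\le e$. Jensen's inequality gives $\mathrm E[V\mathbf 1_{\mathscr B}]\le\ln(1+eM)$. Undo the scaling and apply Theorem 4.2. ∎

### B.3 Proofs for Section 5

**Lemma B.1 (From Estimators to Denoisers).** *Let $\{Q_\theta:\theta\in\Theta\}$ satisfy $\mathrm{KL}(Q_\theta\|Q_{\theta'})\le\|\theta-\theta'\|^2/\sigma^2$. Suppose that some estimator has bounded mean squared error $R(\theta)$ under $Q_\theta$. Then there is a monotone denoiser $D$ with values in $\Theta$ such that, for all $\theta\in\Theta$ and $\tau\le\sigma/100$,*
$$
\mathcal R_\tau(D,\theta)\vee\mathrm E\|D(\theta+\tau G)-\theta\|^2\le360\{R(\theta)+\sigma^2\}.
$$

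*Proof.* Put $\epsilon_k=2^k\sigma$ and $\Theta_k=\{\theta\in\Theta:9R(\theta)\le\epsilon_k^2\}$, for $k=0,\dots,\bar k$, where $\Theta_{\bar k}=\Theta$. Let $\mathcal N_k$ be a maximal $\epsilon_k$-separated subset of $\Theta_k$. Define
$$
\phi(u):=\min\{\epsilon_k^2:u\in\mathcal N_k\},
$$
which is infinite outside a finite set. Let $D$ be the denoiser of Example 1 for this $\phi$.

Fix $\epsilon\ge\epsilon_k$, and consider $M$ points of $\Theta_k$ that are $\epsilon$-separated and lie in a ball of radius $2\epsilon$. Rounding the estimator to the nearest of them errs with probability at most $4/9$, by Markov's inequality. Fano's inequality gives
$$
\ln M\le\tfrac95(16\epsilon^2/\sigma^2+\ln2)\le36\epsilon^2/\sigma^2.
$$
Apply this at the scales $\epsilon_{j-1},\dots,\epsilon_k$ in turn. For $j>k$, any ball of radius $\epsilon_j=2^j\sigma$ then contains at most $\exp(12\cdot4^j)$ points of $\mathcal N_k$.

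Now fix $\theta\in\Theta$. Let $k$ be least with $\theta\in\Theta_k$, and let $a$ be a nearest point of $\mathcal N_k$. Then
$$
\rho:=\|a-\theta\|^2+\phi(a)\le2\epsilon_k^2\le72\{R(\theta)+\sigma^2\}.
$$
Put $q(u)=\|u-a\|^2+\phi(u)\ge\sigma^2$. At most $j\exp(12\cdot4^j)\le\exp(13\cdot4^j)$ points satisfy $q(u)<\epsilon_j^2$. Hence
$$
\sum_u e^{-56q(u)/\sigma^2}\le\sum_{j\ge1}e^{-4^j}\le1.
$$
Let $V=\max_u\{\tau G^\top(u-a)-q(u)/8\}$. For $\tau\le\sigma/100$,
$$
\mathrm Ee^{V/(8\tau^2)}\le\sum_ue^{-q(u)/(128\tau^2)}\le1,
$$
so $\mathrm EV\le0$.

Finally, let $u=D(\theta+\tau G)$ and $\omega=\tau G^\top(u-a)$. We have just shown that $\mathrm E\omega\le\mathrm Eq(u)/8$. The definition of $D$ gives
$$
\tfrac12\|u-\theta\|^2+\phi(u)\le\tfrac12\|a-\theta\|^2+\phi(a)+\omega,
$$
and hence $q(u)/4\le\rho+\omega$. It follows that $\mathrm Eq(u)\le8\rho$, $\mathrm E\omega\le\rho$ and $\mathrm E\|u-\theta\|^2\le4\rho$. The second term of (1.1) equals $\mathrm E\omega$, so $\mathcal R_\tau(D,\theta)\le5\rho$. ∎

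*Proof of Theorem 5.1.* Project $\widetilde\theta$ on the ball of radius $K$. Its mean squared error is then at most $4K^2r(\theta)$. Apply Lemma B.1 with $Q_\theta=P_\theta^{\otimes n}$ and $\sigma^2=1/(Kn)$, and take $\tau=\sigma/100$. Condition (3.2) holds for any sample size of at least $(800C_0)^2K^9n$. Theorem 3.1 completes the proof. ∎

*Proof of Corollary 5.1.* The first inequality of Part 1 is Theorem 5.1 for the family $N(\theta,I_p)$. The second is the mean squared error bound of Lemma B.1, applied to the regular family as in the preceding proof.

For Part 2, let $D'$ be the denoiser that Lemma B.1 builds from $\widetilde\theta$. By Theorem 3.1 and (2.1), the left side is at most $C/n$ plus $C$ times the Bayes risk of $\pi$ in the normal means model. That Bayes risk is at most the $\pi$-average of the mean squared error of $D'$. On $\Theta$ this error is bounded by Lemma B.1. Off $\Theta$ it is at most $2K^2+2\|\theta\|^2$. ∎

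*Proof of Theorem 5.2.* Let $(v,z)$ be a uniformly random orthonormal pair, and set
$$
\theta_0=v-z/2,\qquad\Sigma=I_p+(vz^\top+zv^\top)/2,
$$
$$
D(y)=\theta_0\,\mathbf 1\{\|y\|\le2\tau\sqrt p,\ |z^\top y|\ge1/4\}.
$$
Since $z^\top\theta_0=-1/2$, the indicator vanishes at $y=\theta_0+\tau G$ with exponentially small probability in $n$. Together with the Cauchy–Schwarz inequality, this gives Part 1.

For Part 2, note that $\Sigma\theta_0=3v/4$. Let $\mathbf X$ be the $n\times p$ regressor matrix and $\mathbf Y$ the outcome vector. Then $g=\mathbf Xz$ is $N(0,I_n)$ and independent of $\mathbf Y$. With $h=\mathbf Xv$,
$$
\mathbf W:=\mathbf X\mathbf X^\top=\mathbf W_0+gg^\top+hh^\top,
$$
where $\mathbf W_0$ is Wishart with $p-2$ degrees of freedom and independent of $(g,h,\mathbf Y)$.

The shift $(gg^\top+hh^\top)/\sqrt{p-2}$ has Frobenius norm $O_{\mathrm P}(1/n)$. Such a shift changes the law of the Gaussian matrix in Theorem C.3 by $o(1)$ in total variation. By that theorem, $(\mathbf W,g,\mathbf Y)$ is within $o(1)$ in total variation of $(\mathbf W_0,g,\mathbf Y)$, whose three components are independent.

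By rotation invariance, given $(\mathbf W,g,\mathbf Y)$, the matrix $\mathbf X$ is uniform among those with Gram matrix $\mathbf W$. Given $\mathbf X$ as well,
$$
z=\mathbf X^\top\mathbf W^{-1}g+z_\perp,
$$
with $z_\perp$ uniform on a sphere of radius at most one in the kernel of $\mathbf X$. At a cost of $o(1)$ in probability, we may therefore keep this representation and take $g$ independent of $(\mathbf X,\mathbf Y)$.

Work on the event $\mathbf W\succeq pI_n/4$, whose probability tends to one. Let $y$ be a function of the data with $\|y\|\le2\tau\sqrt p$. Given the data, $g^\top\mathbf W^{-1}\mathbf Xy$ is centered normal with standard deviation at most $4\tau$. Also, $z_\perp^\top y$ is $O(\tau)$-sub-Gaussian by concentration on the sphere. Hence
$$
\mathrm P(|z^\top y|\ge1/4\mid\mathbf X,\mathbf Y)\le4e^{-c'n}
$$
for some $c'>0$ depending only on $c_1$.

Fix the algorithm's internal randomness, and run it with every query answered by zero. Its queries and its output are then functions of the data. Take $c<c'$. By a union bound, with probability tending to one none of these points has both norm at most $2\tau\sqrt p$ and $|z^\top y|\ge1/4$.

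On that event the true answers are all zero, so the true run has the same output. For large $n$, every point within $1/4$ of $\theta_0$ has both properties. The output is therefore not such a point. ∎

## Appendix C. Fundamental Tools

Call a random vector $\xi$ *$s$-sub-Gaussian* if it is centered and $\mathrm P(|v^\top\xi|>x)\le2e^{-x^2/(2s^2)}$ for all $x\ge0$ and all unit vectors $v$.

**Theorem C.1 (Convex Comparison; van Handel, 2025, Theorem 1.1).** *There is a universal $c_*$ such that $\mathrm Ef(\xi)\le\mathrm Ef(c_*sG)$ for every $s$-sub-Gaussian $\xi$ and every convex $f:\mathbb R^p\to\mathbb R$.*

**Theorem C.2 (Contraction with an Offset; Meir and Zhang, 2003, Theorem 7).** *Let $a,x_1,\dots,x_n$ be real functions on a set $\mathcal T$, let $\varphi_i:\mathbb R\to\mathbb R$ be $K$-Lipschitz, and let $\epsilon_i$ be independent random signs. Then*
$$
\mathrm E\sup_{t\in\mathcal T}\Big\{a(t)+\sum_i\epsilon_i\varphi_i(x_i(t))\Big\}\le\mathrm E\sup_{t\in\mathcal T}\Big\{a(t)+K\sum_i\epsilon_ix_i(t)\Big\}.
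$$

**Theorem C.3 (Wishart Approximation; Jiang and Li, 2015; Bubeck et al., 2016).** *Let $\mathbf W_0$ be an $n\times n$ standard Wishart matrix with $d$ degrees of freedom, where $d/n^3\to\infty$. Then $(\mathbf W_0-dI_n)/\sqrt d$ is within $o(1)$ in total variation of a symmetric matrix with independent centered Gaussian entries, of variance two on the diagonal and one above it.*

**Lemma C.1 (Score).** *Under Assumptions 3.2 and 3.3, the vector $\epsilon_0S\mathbf 1_{\mathscr A}$ is $cK^2/\sqrt n$-sub-Gaussian for a universal $c$.*

*Proof.* The vector is symmetric and integrable, hence centered. Fix a unit vector $v$ and $t\in\mathbb R$. Put $W=v^\top X/K$, $x=tUW$ and $a=t^2U^2$. We have
$$
e^x\le1+x+x^2e^{|x|}/2,\qquad|x|\le a+W^2/4,\qquad1-e^{-a}\le\sqrt a.
$$
Together these give
$$
e^{x-a}\le1+x+t^2U^2\big(|W|+W^2e^{W^2/4}\big).
$$
Since $\mathrm Ex=0$, the Cauchy–Schwarz inequality yields $\mathrm Ee^{x-a}\le1+c''K^2t^2$ for a universal $c''$. On $\mathscr A$ we have $\sum_it^2U_i^2\le2nK^2t^2$. By independence,
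$$
\mathrm E\Big[\exp\Big(t\sum_iU_iW_i\Big)\mathbf 1_{\mathscr A}\Big]\le\exp\{(c''+2)nK^2t^2\}.
$$
Chernoff's bound, applied to $v^\top S=Kn^{-1}\sum_iU_iW_i$, completes the proof. ∎
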